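\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\MVal}{\mathbf{MVal}}
\newcommand{\MS}{\mathrm{M}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\e}{\bar{e}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\textbf{Fixed Points of Minkowski Valuations near the Ball}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
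We give a short proof of the theorems of Brauner and Ortega-Moreno on the fixed points, near the unit ball, of the second iterate of mean section operators and of Minkowski valuations generated by origin-symmetric convex bodies of revolution. The proof rests on one $L^2$ estimate for area measures, in which convexity replaces the regularity theory of spherical convolutions. It applies to all iterates of weakly monotone Minkowski valuations under a non-resonance condition.
\end{abstract}

\section{Introduction}

Many constructions of geometric tomography turn lower dimensional data about a convex body into a second convex body, and one may ask which shapes reappear when such a construction is repeated. Let $\K$ be the space of non-empty compact convex sets in $\R^n$, $n\geq3$, and write $h_K=h(K,\cdot)$ for the support function of $K\in\K$. Two basic examples are the \emph{projection body} $\Pi K$ and the \emph{mean section bodies} $\MS_jK$ of Goodey and Weil \cite{GW92}:
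\[
h(\Pi K,u)=V_{n-1}(K|u^\perp),\qquad
h(\MS_jK,u)=\int_{\mathrm{AG}(n,j)}h(K\cap E,u)\,dE,\qquad u\in\Sp.
\]
Here $dE$ is the motion invariant measure on affine $j$-planes.

Both maps are \emph{Minkowski valuations}, that is, $\Phi K+\Phi L=\Phi(K\cup L)+\Phi(K\cap L)$ whenever $K\cup L$ is convex. Let $\MVal_i$ consist of the continuous, translation invariant, $\SO(n)$ equivariant Minkowski valuations that are homogeneous of degree $i$. Dorrek \cite{Dor} proved that for $1\leq i\leq n-1$, each $\Phi_i\in\MVal_i$ is a spherical convolution of the $i$-th area measure,
\[
h(\Phi_iK,\cdot)=S_i(K,\cdot)\ast f,
\]
with a unique centered zonal $f\in L^1(\Sp)$, its \emph{generating function}. If $f=h_L$, then $\Phi_i$ is said to be \emph{generated by} the body of revolution $L$. For example, $\Pi$ has degree $n-1$ and is generated by a segment.

We call $K$ a \emph{fixed point} of a map $\Psi$ if $\Psi K=\alpha K+x$ for some $\alpha>0$ and $x\in\R^n$. A \emph{$C^2$ neighborhood} of the unit ball $B^n$ consists, for some $\varepsilon>0$, of all bodies homothetic to some $K$ with $h_K\in C^2(\Sp)$ and $\norm{h_K-1}_{C^2}<\varepsilon$. Interest in fixed points of $\Pi^2$ goes back to Schneider's observation \cite{Sch87} that they include the minimizers in Petty's projection problem. Solutions of that problem have recently been announced \cite{Chen,OAI}, but a fixed point need not be a minimizer. Near the ball, the fixed points of $\Pi^2$ were determined by Saroglou and Zvavitch \cite{SZ} and Ivaki \cite{Iv18}. Ivaki \cite{Iv17} also treated projection bodies of lower order, and Ortega-Moreno and Schuster \cite{OS} treated origin-symmetric generating bodies of class $C^2_+$. Our purpose is a simple proof of the following two theorems of Brauner and Ortega-Moreno \cite{BO}, the first of which includes the earlier result for $\Pi$.

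\begin{thmintro}\label{A}
Suppose that $\Phi_i\in\MVal_i$, $1<i\leq n-1$, is generated by an origin-symmetric convex body of revolution $L\neq\{o\}$. In a sufficiently small $C^2$ neighborhood of $B^n$, the fixed points of $\Phi_i^2$ are precisely the ellipsoids if $\Phi_i$ is a multiple of $\Pi$, and precisely the Euclidean balls otherwise.
\end{thmintro}

\begin{thmintro}\label{B}
If $2\leq j<n$, then every fixed point of $\MS_j^2$ in a sufficiently small $C^2$ neighborhood of $B^n$ is a Euclidean ball.
\end{thmintro}

In \cite{BO}, both are derived from a result on \emph{weakly monotone} valuations, those that preserve inclusions between bodies with Steiner point at the origin. We obtain that result too, in a stronger form. Below, $\square=\mathrm{Id}+\frac1{n-1}\Delta$, and $a_k[\cdot]$ is the $k$-th multiplier of a convolution.

\begin{thmintro}\label{C}
Let $\Phi_i\in\MVal_i$, $1<i\leq n-1$, be weakly monotone with generating function $f\neq0$, and put $\lambda_k=a_k[\square f]/a_0[\square f]$. If $m\geq1$ and $(i\lambda_k)^m\neq1$ for all $k\geq2$, then every fixed point of $\Phi_i^m$ in a sufficiently small $C^2$ neighborhood of $B^n$ is a Euclidean ball.
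\end{thmintro}

The cases covered in \cite{BO} are $m=2$ with all $|\lambda_k|<1/i$, and $m=1$ with all $\lambda_k<1/i$. The proof there verifies the hypotheses of a criterion from \cite{OS}, which is based on the inverse function theorem and on Sobolev estimates. It requires convolution with $f$ to be bounded from $C(\Sp)$ to $C^2(\Sp)$, and $\lambda_k$ to decay polynomially. Establishing these two properties takes up most of \cite{BO}.

We need neither property. We follow the density of $S_1(K,\cdot)$, which is proportional to the trace of the Hessian of $h_K$. As this Hessian is positive semidefinite, a bound on the trace bounds the whole matrix, and such a bound survives an application of $\Phi_i$. It makes the nonlinear part of $S_i(K,\cdot)$ of first order in $L^2$ and of second order in $L^1$. A convolution whose multipliers merely tend to zero turns such a term into a negligible one in $L^2$.

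The idea of linearizing in $L^2$ is due to Fish, Nazarov, Ryabogin, and Zvavitch \cite{FNRZ}. It was carried over to $\Pi$ in \cite{SZ} and to smooth generating bodies by Ortega-Moreno \cite{OM}. These are the arguments closest to ours. They control the nonlinear terms through an auxiliary scale of smoothness norms, which the observation above makes unnecessary. No result of \cite{BO} or \cite{OS} is assumed here. Apart from textbook facts, we use only the Goodey--Weil representation of $\MS_j$ and its known multipliers, as does \cite{BO}.

Section~\ref{sec:back} fixes notation, Section~\ref{sec:lin} contains the $L^2$ estimate, and Section~\ref{sec:fix} proves the three theorems. The appendix, on which nothing else depends, gives a short proof of the characterization in \cite{BO} of convolutions from $C(\Sp)$ to $C^2(\Sp)$.

\section{Background Material}\label{sec:back}

The facts below can be found in the books of Schneider \cite{Sch} and Groemer \cite{Gro}. We write $du$ for the uniform probability measure on $\Sp$, and $\norm{\cdot}_p$ for its $L^p$ norms. The operators $\nabla$ and $\Delta$ are those of the sphere.

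\paragraph{Convex geometry.}
Area measures are normalized by $S_i(B^n,\cdot)=du$. They are positive and \emph{centered} (orthogonal to linear functions). As functions of $K$, they are weakly continuous, translation invariant, and homogeneous of degree $i$. If $h_K\in C^2(\Sp)$, then $D^2h_K=\nabla^2h_K+h_K\mathrm{Id}$ is positive semidefinite and $S_i(K,\cdot)$ has density $s_i(D^2h_K)$. Here $s_i$ is the $i$-th elementary symmetric function of the eigenvalues, scaled so that $s_i(\mathrm{Id})=1$. For every $K\in\K$,
\[
S_1(K,\cdot)=\square h_K
\]
as distributions, and this measure determines $K$ up to translation. If $Q$ is a cube spanning an $i$-dimensional subspace $E$, then $S_i(Q,\cdot)$ is non-zero and concentrated on $\Sp\cap E^\perp$.

\paragraph{Harmonic analysis.}
Let $\pi_k$ be the orthogonal projection onto the space $\Hk_k$ of spherical harmonics of degree $k$. On $\Hk_k$, the operator $\square$ is multiplication by
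\begin{equation}\label{eq:box}
-\frac{(k-1)(k+n-1)}{n-1}.
\end{equation}
Bochner's formula gives $\norm{\nabla^2\phi}_2^2=\norm{\Delta\phi}_2^2-(n-2)\norm{\nabla\phi}_2^2$ for smooth $\phi$. If $\pi_1\phi=0$, then $\norm{\phi}_2\leq\norm{\square\phi}_2$ by \eqref{eq:box}, and consequently
\begin{equation}\label{eq:bochner}
\norm{D^2\phi}_2\leq C_n\norm{\square\phi}_2.
\end{equation}

The Legendre polynomial $P_k$ of dimension $n$ has degree $k$ and the parity of $k$. It satisfies $|P_k|\leq P_k(1)=1$ on $[-1,1]$, and $P_k(t)\to0$ as $k\to\infty$ if $|t|<1$. The function $y(\theta)=P_k(\cos\theta)$ solves
\begin{equation}\label{eq:ode}
y''+(n-2)\cot\theta\;y'+k(k+n-2)\,y=0,
\end{equation}
and, with $d_k=\dim\Hk_k$,
\begin{equation}\label{eq:proj}
\pi_k\phi(u)=d_k\int_{\Sp}P_k(\langle u,v\rangle)\phi(v)\,dv.
\end{equation}

Fix a pole $\e\in\Sp$. A function or measure $\mu$ is \emph{zonal} if it is invariant under the rotations fixing $\e$. We write $\mu_u$ for its image under any rotation taking $\e$ to $u$, and $\sigma\ast\mu=\int\mu_u\,\sigma(du)$ for the convolution with a measure $\sigma$. By the Funk--Hecke theorem,
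\[
\pi_k(\sigma\ast\mu)=a_k[\mu]\,\pi_k\sigma,\qquad a_k[\mu]=\int_{\Sp}P_k(\langle\e,u\rangle)\,\mu(du).
\]
In particular, convolutions commute with $\square$. If $\mu$ is a probability measure, then $\phi\mapsto\phi\ast\mu$ preserves constants and integrals and has norm one on $L^2$ and $L^\infty$. Finally, $C_r(u)$ denotes the open spherical cap with center $u$ and radius $r$.

\section{Linearization at the Ball}\label{sec:lin}

All operators in this article will be shown to have the following form.

\begin{defi}
Let $1<i\leq n-1$. A map $\Phi:\K\to\K$ is \emph{admissible of degree $i$} if there are $c>0$ and a zonal probability measure $\mu$, its \emph{kernel}, such that
\begin{equation}\label{eq:adm}
S_1(\Phi K,\cdot)=c\,S_i(K,\cdot)\ast\mu,\qquad K\in\K.
\end{equation}
We then write $T\phi=\phi\ast\mu$ and $\lambda_k=a_k[\mu]$.
\end{defi}

An admissible map sends balls to balls, and homothetic bodies to homothetic bodies. Its kernel cannot concentrate at the poles, as was shown in \cite{BO} by means of Firey's estimate for area measures. One integration by parts is enough for this.

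\begin{lem}\label{lem:decay}
The kernel of an admissible map of degree $i$ satisfies $\mu(C_r(\e)\cup C_r(-\e))=O(r^{i-1})$ as $r\to0$. In particular, $\lambda_k\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
Let $Q$ be a cube spanning an $i$-dimensional subspace $E$, and let $h=h_{\Phi Q}$. Fix a smooth $\chi\geq0$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put $\psi(v)=\chi(\operatorname{dist}(v,E^\perp)/r)$. Then $\psi=1$ on $C_r(u)\cup C_r(-u)$ for each $u\in\Sp\cap E^\perp$, so \eqref{eq:adm} gives
\[
c\,S_i(Q,\Sp)\,\mu(C_r(\e)\cup C_r(-\e))
\leq\int\psi\,dS_1(\Phi Q,\cdot)
=\int\Big(h\psi-\frac{\langle\nabla h,\nabla\psi\rangle}{n-1}\Big)du.
\]
The right side is $O(r^{i-1})$, because $h$ is Lipschitz, $|\nabla\psi|=O(1/r)$, and the support of $\psi$ has measure $O(r^i)$. Thus $\mu(\{\pm\e\})=0$, and $\lambda_k\to0$ by dominated convergence.
\end{proof}

If $S_1(K,\cdot)$ is non-zero and has a bounded density, we define $\rho_K$ by
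\[
S_1(K,\cdot)=\alpha\,(1+\rho_K)\,du,\qquad\alpha>0,\quad\int\rho_K\,du=0.
\]
This function is unchanged by homotheties of $K$, and it vanishes exactly when $K$ is a ball. Moreover, $\pi_1\rho_K=0$, and for $k\geq2$ we have $\pi_k\rho_K=0$ if and only if $\pi_kh_K=0$.

\begin{lem}\label{lem:rem}
For every $M>0$ there is $C=C(n,M)$ with the following property. If $S_1(K,\cdot)=(1+\rho)\,du$ with $\int\rho\,du=0$ and $\norm{\rho}_\infty\leq M$, then
\[
S_i(K,\cdot)=(1+i\rho+R)\,du,\qquad\text{where}\quad
\norm{R}_\infty\leq C\quad\text{and}\quad\norm{R}_1\leq C\norm{\rho}_2^2.
\]
\end{lem}

\begin{proof}
Suppose first that $h_K$ is smooth, and translate $K$ so that $\pi_1h_K=0$. Put $\phi=h_K-1$ and $A=D^2\phi$, so that $s_1(A)=\square\phi=\rho$. The matrix $\mathrm{Id}+A=D^2h_K$ is positive semidefinite with trace at most $(n-1)(1+M)$. Hence $|A|$ is bounded in terms of $n$ and $M$. Therefore
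\[
s_i(\mathrm{Id}+A)=1+i\rho+R,\qquad |R|=\Big|\sum_{p=2}^i\binom ip s_p(A)\Big|\leq C'|A|^2.
\]
Both estimates follow, the second one from \eqref{eq:bochner}.

In general, average the rotated copies of $h_K$ against smooth probability densities on $\SO(n)$ that concentrate at the identity. This gives smooth support functions converging to $h_K$, and increases neither $\norm{\rho}_\infty$ nor $\norm{\rho}_2$. The corresponding measures $R\,du$ converge weakly to $S_i(K,\cdot)-(1+i\rho)\,du$, and both bounds pass to weak limits.
\end{proof}

Call a sequence $(K_l)$ \emph{asymptotically round} if, for large $l$, the functions $\rho_{K_l}$ are defined and uniformly bounded, and $\norm{\rho_{K_l}}_2\to0$. The next proposition is the heart of the proof. In it, $o(\delta_l)$ stands for a quantity bounded by $\varepsilon_l\delta_l$ with $\varepsilon_l\to0$.

\begin{prop}\label{prop:lin}
Let $\Phi$ be admissible of degree $i$. If $(K_l)$ is asymptotically round, then so is $(\Phi K_l)$, and
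\[
\norm{\rho_{\Phi K_l}-iT\rho_{K_l}}_2=o\big(\norm{\rho_{K_l}}_2\big).
\]
\end{prop}

\begin{proof}
Write $\rho_l=\rho_{K_l}$ and $\delta_l=\norm{\rho_l}_2$, and dilate $K_l$ so that $S_1(K_l,\cdot)=(1+\rho_l)\,du$. With $R_l$ from Lemma~\ref{lem:rem}, we have $S_1(\Phi K_l,\cdot)=c\,(1+iT\rho_l+TR_l)\,du$. Hence, for large $l$,
\[
\rho_{\Phi K_l}=\frac{iT\rho_l+TR_l-b_l}{1+b_l},\qquad b_l=\int R_l\,du=O(\delta_l^2).
\]
These functions are uniformly bounded, so it only remains to show that $\norm{TR_l}_2=o(\delta_l)$.

By Lemma~\ref{lem:rem} and \eqref{eq:proj},
\[
\norm{R_l}_2\leq\big(\norm{R_l}_\infty\norm{R_l}_1\big)^{1/2}\leq C\delta_l
\qquad\text{and}\qquad
\norm{\pi_kR_l}_2\leq d_k\norm{R_l}_1\leq Cd_k\delta_l^2.
\]
Splitting the harmonic expansion of $TR_l$ at degree $N$, we get
\[
\norm{TR_l}_2\leq C\delta_l\Big(\delta_l\sum_{k\leq N}d_k+\sup_{k>N}|\lambda_k|\Big).
\]
Now let $l\to\infty$ and then $N\to\infty$, using Lemma~\ref{lem:decay}.
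\end{proof}

\section{Fixed Points}\label{sec:fix}

The three theorems of the introduction are instances of the following one.

\begin{thm}\label{thm:main}
Let $\Phi$ be admissible of degree $i$ and let $m\geq1$. Call $k\geq2$ \emph{resonant} if $(i\lambda_k)^m=1$. In a sufficiently small $C^2$ neighborhood of $B^n$, every fixed point $K$ of $\Phi^m$ with $\pi_kh_K=0$ for all resonant $k$ is a Euclidean ball.
\end{thm}

\begin{proof}
Otherwise there are such fixed points $K_l$, none of them a ball, with $h_{K_l}\to1$ in $C^2(\Sp)$. Then $\rho_l=\rho_{K_l}$ is non-zero and tends to $0$ uniformly. Since $\rho_{\Phi^mK_l}=\rho_l$, applying Proposition~\ref{prop:lin} $m$ times gives
\[
\norm{\rho_l-(iT)^m\rho_l}_2=o(\norm{\rho_l}_2).
\]
As $\lambda_k\to0$, the infimum $\gamma$ of $|1-(i\lambda_k)^m|$ over the non-resonant $k\geq2$ is positive. Only these degrees occur in $\rho_l$. By Parseval's identity, the left side is therefore at least $\gamma\norm{\rho_l}_2$, a contradiction.
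\end{proof}

\begin{rem}
The proof only uses that $(K_l)$ is asymptotically round. So for every $M$ there is $\delta>0$ such that the $C^2$ neighborhood can be replaced by the set of all $K$ with $\norm{\rho_K}_\infty\leq M$ and $\norm{\rho_K}_2<\delta$.
\end{rem}

\subsection{Mean Section Operators}

Let $2\leq j<n$ and $i=n-j+1$, so that $1<i\leq n-1$. Goodey and Weil \cite{GW92,GW14} proved that $h(\MS_jK,\cdot)$ differs by a linear function from $S_i(K,\cdot)\ast g_j$, where the zonal function $g_j\in L^1(\Sp)$ is a positive multiple of the $j$-th Berg function. Its multipliers were computed in \cite{BPSW} and \cite{BH}: for a constant $c_{n,j}>0$,
\begin{equation}\label{eq:berg}
a_k[g_j]=-c_{n,j}\,\frac{\Gamma(\frac{k-1}2)\,\Gamma(\frac{k+n-i}2)}{\Gamma(\frac{k+i}2)\,\Gamma(\frac{k+n+1}2)},\qquad k\neq1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}]
Multiplying \eqref{eq:berg} by \eqref{eq:box}, we find for $k\neq1$ that $a_k[\square g_j]$ equals, up to a positive factor independent of $k$,
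\[
\frac{\Gamma(\frac{k+1}2)}{\Gamma(\frac{k+i}2)}\cdot\frac{\Gamma(\frac{k+n-i}2)}{\Gamma(\frac{k+n-1}2)}.
\]
The two quotients are proportional to the moments of order $k/2$ of independent beta variables $X$ and $Y$ with parameters $(\frac12,\frac{i-1}2)$ and $(\frac{n-i}2,\frac{i-1}2)$. Thus $a_k[\square g_j]=c\,\mathbb{E}\,\xi^k$ with $c>0$ and $\xi=\sqrt{XY}\in(0,1)$.

For $0<r<1$, the Poisson kernel $p_r(u)=(1-r^2)|u-r\e|^{-n}$ is a zonal probability density with multipliers $r^k$. Let $\mu=\mathbb{E}[p_\xi]\,du$. Then both sides of \eqref{eq:adm}, with $\Phi=\MS_j$, have the same harmonic expansion; the terms of degree one vanish because area measures are centered. So $\MS_j$ is admissible, and for $k\geq2$,
\[
0<\lambda_k=\mathbb{E}\,\xi^k\leq\mathbb{E}X\cdot\mathbb{E}Y=\frac1i\cdot\frac{n-i}{n-1}<\frac1i.
\]
No degree is resonant, and Theorem~\ref{thm:main} applies.
\end{proof}

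\subsection{Convex Bodies of Revolution}

Let $\Phi_i$ be generated by an origin-symmetric convex body of revolution $L\neq\{o\}$, scaled so that $a_0[h_L]=1$. Then $\Phi_i$ is admissible with kernel $\mu=\square h_L=S_1(L,\cdot)$. To bound its multipliers, we need a lower bound for Legendre polynomials. We derive it from their positive definiteness \cite{Scho}, a device familiar from the theory of spherical designs (compare \cite{BOT}).

\begin{lem}\label{lem:leg}
If $k\geq4$ is even, then $P_k>-\frac1{n-1}$ on $[-1,1]$.
\end{lem}

\begin{proof}
It suffices to consider $t\in[0,1)$. Choose a basis $u_1,\dots,u_n$ of unit vectors with all mutual inner products equal to $t$, and let $Z=\sum_pP_k(\langle u_p,\cdot\rangle)\in\Hk_k$. By \eqref{eq:proj},
\[
d_k\norm{Z}_2^2=\sum_{p,q}P_k(\langle u_p,u_q\rangle)=n+n(n-1)P_k(t),
\]
so we have to show that $Z\neq0$. Modulo $|x|^2$, the $k$-homogeneous extension of $Z$ is a non-zero multiple of the polynomial $F(x)=\sum_p\langle u_p,x\rangle^k$. If $Z=0$, then $F=|x|^2G$ with $G$ homogeneous of positive degree. Since $n\geq3$, the two factors have a common zero in $\mathbb{C}^n\setminus\{0\}$, which is a critical point of $F$. But in the coordinates $y_p=\langle u_p,x\rangle$ we have $F=\sum_py_p^k$, whose only critical point is the origin.
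\end{proof}

The inequalities in the next proposition are from \cite{OS}, as is the idea of testing convexity on functions of the form $\mathrm{const}+P_k$. The equality case is from \cite{BO}.

\begin{prop}\label{prop:gap}
We have $|\lambda_k|<\frac1{n-1}$ for all $k\geq2$, except that $\lambda_2=-\frac1{n-1}$ if $L$ is a segment.
\end{prop}

\begin{proof}
For odd $k$, $\lambda_k=0$ by symmetry, so let $k$ be even. Since $\lambda_k$ is an average of values of $P_k$, Lemma~\ref{lem:leg} gives $\lambda_k>-\frac1{n-1}$ for $k\geq4$. Since $P_2(t)=\frac{nt^2-1}{n-1}$, we have $\lambda_2\geq-\frac1{n-1}$, with equality exactly when $\mu$ is the uniform measure on the equator. That measure is the first area measure of a segment on the axis, so equality holds if and only if $L$ is a segment.

For the upper bound, let $-\beta<0$ be the minimum of $y(\theta)=P_k(\cos\theta)$. It is attained at some $\theta_0\in(0,\pi)$, and $y''(\theta_0)=k(k+n-2)\beta$ by \eqref{eq:ode}. As $\beta+P_k\geq0$, the function
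\[
\big(\beta+P_k(\langle\e,\cdot\rangle)\big)\ast h_L=\beta+a_k[h_L]\,P_k(\langle\e,\cdot\rangle)
\]
is a non-negative mixture of rotated copies of $h_L$, and hence a support function. Its restriction $q=\beta+a_k[h_L]\,y$ to a meridian therefore satisfies $q+q''\geq0$. At $\theta_0$ this reads
\[
1+a_k[h_L]\big(k(k+n-2)-1\big)\geq0.
\]
By \eqref{eq:box} and $n\geq3$,
\[
(n-1)\lambda_k=-a_k[h_L]\big(k(k+n-2)-(n-1)\big)\leq\frac{k(k+n-2)-(n-1)}{k(k+n-2)-1}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Balls are fixed points. By Proposition~\ref{prop:gap}, $|i\lambda_k|<1$ for all $k\geq2$, unless $i=n-1$ and $L$ is a segment, that is, unless $\Phi_i$ is a multiple of $\Pi$. Outside this case, Theorem~\ref{thm:main} finishes the proof.

For $\Pi$ and $m=2$, the only resonant degree is $k=2$. As in \cite{FNRZ,SZ}, we remove it by a linear map. The identity $\Pi(gK)=|\det g|\,g^{-\mathsf T}\Pi K$, $g\in\mathrm{GL}(n)$, shows that linear images of fixed points of $\Pi^2$ are fixed points. In particular, ellipsoids are. For small symmetric traceless matrices $A$ and $h\in C^2(\Sp)$, extended $1$-homogeneously, put
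\[
F(A,h)=\pi_2\big(h\circ(\mathrm{Id}+A)\big)\in\Hk_2.
\]
This map is $C^1$, and $F(0,1)=0$. Its derivative in $A$ at $(0,1)$ sends $A$ to $u\mapsto\langle Au,u\rangle$, which is an isomorphism onto $\Hk_2$. By the implicit function theorem, for $h$ near $1$ there is $A(h)$ with $F(A(h),h)=0$, and $A(h)\to0$ as $h\to1$.

Now let $K$ be a fixed point of $\Pi^2$ with $h_K$ close to $1$ in $C^2(\Sp)$. Then $K'=(\mathrm{Id}+A(h_K))K$ is a fixed point, $h_{K'}$ is close to $1$ in $C^2(\Sp)$, and $\pi_2h_{K'}=0$. By Theorem~\ref{thm:main}, $K'$ is a ball, so $K$ is an ellipsoid.
\end{proof}

\subsection{Weakly Monotone Minkowski Valuations}

It remains to see that weak monotonicity implies admissibility. The first variation argument below is that of \cite{BO}; for degree one, see Kiderlen \cite{Kid}.

\begin{proof}[Proof of Theorem~\ref{C}]
Put $c=a_0[f]=a_0[\square f]$. Since $f\neq0$, some $\Phi_iK$ is not a point, and $\int h_{\Phi_iK}\,du=c\,S_i(K,\Sp)$ shows that $c>0$. On the space of smooth centered functions, define $\ell(\phi)=c^{-1}\int f\,\square\phi\,du$.

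Let $\phi\geq0$ belong to this space. For small $t>0$, the function $1+t\phi$ is the support function of a body $K_t\supseteq B^n$ with Steiner point at the origin, and $S_i(K_t,\cdot)$ has density $1+it\,\square\phi+O(t^2)$. Hence
\[
0\leq h(\Phi_iK_t,\e)-h(\Phi_iB^n,\e)=ic\,\ell(\phi)\,t+O(t^2).
\]
So $\ell$ is positive. As $\ell(1)=1$, it has norm one with respect to $\norm{\cdot}_\infty$. By the Hahn--Banach theorem, $\ell$ is represented by a measure $\mu$ of mass one and total variation one, that is, by a probability measure. Averaging over the rotations fixing $\e$, we may take $\mu$ zonal. Then $\square f-c\mu$ is a linear function. Thus $\Phi_i$ is admissible with kernel $\mu$, and $a_k[\mu]=a_k[\square f]/c$ for $k\geq2$. Theorem~\ref{thm:main} applies.
\end{proof}

\appendix
\section{Appendix}

The last proof and Lemma~\ref{lem:decay} also recover the estimate $|\square f|(C_r(\pm\e))=O(r^{i-1})$ of \cite{BO} for weakly monotone valuations of degree $i>1$. There it is combined with the following theorem to show that such valuations preserve $C^2$ support functions. Although we did not need this theorem, it too has a short proof. Identity \eqref{eq:flux} is taken from \cite{BO}.

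\begin{thm}[\cite{BO}]
For zonal $f\in L^1(\Sp)$, the map $T_f:\phi\mapsto\phi\ast f$ is bounded from $C(\Sp)$ to $C^2(\Sp)$ if and only if $\square f$ is a signed measure and
\begin{equation}\label{eq:dini}
\int_0^{\pi/2}\big|(\square f)(C_r(\pm\e))\big|\,\frac{dr}r<\infty.
\end{equation}
Whenever $\square f$ is a signed measure, $f$ is locally Lipschitz away from $\pm\e$.
\end{thm}

\begin{proof}
Let $X_p$ run through the vector fields $x_a\partial_b-x_b\partial_a$, $a<b$. They span every tangent space, are skew-adjoint, commute with $T_f$, and satisfy $\sum_pX_p^2=\Delta$. For smooth $\phi$,
\[
X_pT_f\phi(\e)=-\langle\phi,X_pf\rangle,\qquad X_pX_qT_f\phi(\e)=\langle\phi,X_qX_pf\rangle.
\]
By rotation equivariance, density, and the Riesz representation theorem, $T_f$ is bounded into $C^2(\Sp)$ if and only if all the distributions $X_pf$ and $X_qX_pf$ are signed measures. This forces $\Delta f$ to be a signed measure, which we assume from now on.

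Write $f=F(r)$, where $r$ is the distance from $\e$, and put $w(r)=(\Delta f)(C_r(\e))$. Testing $\Delta f$ against zonal functions gives
\begin{equation}\label{eq:flux}
F'(r)\sin^{n-2}r=c_n\,w(r)\qquad\text{on }(0,\pi).
\end{equation}
Since $w$ is bounded, $F$ is locally Lipschitz, $F'=O(\sin^{2-n}r)$, and $F=O(\sin^{5/2-n}r)$. Hence $F'$ and $F/\sin r$ are integrable on $\Sp$. Away from the poles, $\nabla^2f$ has the eigenvalue $F'\cot r$ with multiplicity $n-2$, and its radial eigenvalue is the measure $\Delta f-(n-2)F'\cot r$. So all $X_qX_pf$ have finite mass on $\Sp\setminus\{\pm\e\}$ if and only if $F'/\sin r\in L^1(\Sp)$, that is,
\begin{equation}\label{eq:w}
\int_0^\pi\frac{|w(r)|}{\sin r}\,dr<\infty.
\end{equation}

Under \eqref{eq:w}, the poles contribute nothing further. Indeed, suppose that $g/\sin r\in L^1(\Sp)$ and that $X_pg$ agrees with a finite measure on $\Sp\setminus\{\pm\e\}$. Then it agrees with this measure on $\Sp$. To see this, multiply a test function by a cutoff that vanishes within distance $\varepsilon$ of the poles, equals $1$ beyond distance $2\varepsilon$, and has gradient $O(1/\sin r)$, and let $\varepsilon\to0$. Applying this first to $f$ and then to the functions $X_pf$ shows that $T_f$ is bounded if and only if \eqref{eq:w} holds.

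Finally, $w(\pi-r)=-(\Delta f)(C_r(-\e))$ for almost every $r$, since $\Delta f$ has total mass zero. Moreover, $\int_{C_r(\pm\e)}|f|\,du=O(r)$, since $F/\sin r\in L^1(\Sp)$. Thus \eqref{eq:w} is equivalent to \eqref{eq:dini}.
\end{proof}

\end{document}
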